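\documentclass[runningheads,a4paper]{llncs}
\usepackage{amssymb,amsmath}
\usepackage{fullpage}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HQ}{\mathit{H10}(\Q)}
\newcommand{\Avg}{\mathit{Avg}}
\newcommand{\LI}{\mathit{LimInfAvg}}
\newcommand{\LS}{\mathit{LimSupAvg}}
\newcommand{\CONV}{\mathit{CONVEX}}
\newcommand{\SUM}{\operatorname{sum}}
\newcommand{\Val}{\mathit{Val}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Heading}[1]{\smallskip\noindent{\bf #1}}

\begin{document}
\pagestyle{plain}
\title{Finite-Memory Synthesis for Mean-Payoff Expressions:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
A mean-payoff expression combines the long-run averages of several weights by $\min$, $\max$, $\SUM$ and numerical complement. Velner studied games in which player~1 minimizes such an expression with a finite-memory strategy. He proved that the infimum of the values she can assure is computable, and that deciding whether she can assure a given value is inter-reducible with Hilbert's tenth problem over the rationals. We give a short proof of the whole theorem. The algorithm and both reductions follow from one criterion for winning, stated in terms of traps and closed walks, and the hardness proof uses a game with three vertices. The only results we quote are classical theorems of Euler, Lagrange and Tarski.
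\end{abstract}

\section{Introduction}

A controller that has to balance several long-run costs can be modelled as a player in a game on a graph with vector weights. Mean-payoff expressions~\cite{CDEHR} merge these costs into one number, and the controllers that can be built are the finite-memory strategies. Two questions arise. The \emph{quantitative analysis problem} asks for the infimum of the values that such strategies assure. The \emph{boolean analysis problem} asks whether one of them assures a given rational threshold.

Let $\HQ$ be the problem of deciding whether a polynomial with integer coefficients has a rational zero. Velner~\cite{V14} proved the following for mean-payoff expressions.
\begin{itemize}
\item The quantitative analysis problem is computable.
\item The boolean analysis problem is inter-reducible with $\HQ$. It is hard already for expressions built from lim-inf averages by $\min$ and $\max$.
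\item Both statements remain true if the opponent also has finite memory.
\end{itemize}

\Heading{Our contribution.}
We give a simpler proof of all three statements (Theorems~\ref{thm:upper}--\ref{thm:both}). Like~\cite{V14}, we work with convex hulls of cycle averages, memoryless opponents and Tarski's theorem. The savings are in three places.

\emph{Two-player games.} The original proof characterizes the hulls that are realizable from a given initial vertex, and then runs two recursive attractor algorithms, one for winning regions and one for value regions. We ask only whether player~1 wins \emph{somewhere}, and we ask it in every trap. Reachability then disappears, and both algorithms give way to one criterion (Lemma~\ref{lem:criterion}) and a closed formula for the value.

\emph{Upper bounds.} The original proof brings the expression to a normal form, imports a linear program for one-player games from~\cite{V12}, and dualizes it by Motzkin's theorem to reach $\HQ$. We need none of these steps. The one-player value is proved directly (Lemma~\ref{lem:oneplayer}), and the reduction to $\HQ$ comes from the quantifier elimination that is needed for the value anyway.

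\emph{Hardness.} The original proof passes through four intermediate arithmetic problems, and its game has additional vertices, loops and dimensions that force the unknowns to be strictly positive. We remove all strict inequalities at the start, by using the denominator $2t^2-1$, which can be arbitrarily small for rational $t$ but is never zero. One intermediate problem, one kind of equation and three vertices then suffice.

\Heading{Related work.}
The closest work is~\cite{V14}, and we know of no other proof of its theorem. We take from it the separation into a generic and a specific part, the test for a product in Lemma~\ref{lem:segment}, and the passage to lim-inf expressions in Theorem~\ref{thm:both}. Lemma~\ref{lem:convex} is a variant of its Lemma~1 with no initial vertex. The induction on edges used there comes from Kopczy\'nski~\cite{Kop}, and is also familiar from multi-energy games~\cite{BJK,VCDHRR}. Lemma~\ref{lem:oneplayer} follows the analysis of accumulation points and value sets in~\cite{ADMW,CDEHR}. Traps are a standard tool~\cite{Zie}. The use of a quadratic irrationality to keep a denominator from vanishing is modelled on R.~M.~Robinson's reduction of $\HQ$ to homogeneous equations (see~\cite{Smo}). Everything we need from these sources is proved below.

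\Heading{Structure of the paper.}
Section~\ref{sec:defs} contains the definitions and an overview. Section~\ref{sec:convex} shows how to keep all cycle averages in a convex set. Section~\ref{sec:generic} derives the criterion and the upper bounds for a general class of objectives. Section~\ref{sec:mp} treats mean-payoff expressions and proves hardness.

\section{Games with Quantitative Objectives}\label{sec:defs}

\subsection{Games on graphs}

\Heading{Games and objectives.}
A \emph{game graph} $G$ is a finite directed graph with an initial vertex $v_0$ and a weight $w(e)\in\Q^k$ on each edge $e$. Every vertex has an out-edge and belongs to player~1 or to player~2. We allow parallel edges. (To remove them, subdivide every edge and give both halves its weight. This changes no long-run average.) A \emph{play} is an infinite path, in which the owner of the current vertex picks the next edge. An \emph{objective} gives each infinite sequence of weights, and so each play, a real value. All our objectives are \emph{prefix-independent}: deleting a finite prefix does not change the value.

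\Heading{Strategies and values.}
A \emph{strategy} picks a player's next edge as a function of the path so far. It has \emph{finite memory} if a finite automaton reading the path computes it, and it is \emph{memoryless} if it depends on the current vertex alone. For a memoryless player-2 strategy $\tau$, the graph $G^\tau$ is obtained by deleting the player-2 edges that $\tau$ does not pick. It keeps all the vertices, reachable or not.

For a player-1 strategy $\sigma$, let $\Val_\sigma$ be the supremum of the values of the plays from $v_0$ that are consistent with $\sigma$. The quantitative analysis problem is to compute $\inf_\sigma\Val_\sigma$ over the finite-memory strategies. The boolean analysis problem is to decide, for $\nu\in\Q$, whether $\Val_\sigma\le\nu$ for some finite-memory $\sigma$. Given a real threshold $\nu$, we say that player~1 \emph{wins from $v$} if she has such a finite-memory strategy when $v$ is the initial vertex.

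\Heading{Plans.}
It is convenient to present finite-memory strategies as graphs. A \emph{plan} for $G$ is a nonempty finite directed graph $H$ with a homomorphism to $G$. Thus each node of $H$ lies \emph{over} a vertex of $G$, and each edge lies over an edge with matching endpoints, whose weight it inherits. We require that
\begin{itemize}
\item a node over a player-1 vertex has exactly one out-edge, and
\item a node over a player-2 vertex $v$ has exactly one out-edge over each edge that leaves $v$.
\end{itemize}
If $\sigma$ has finite memory, then the reachable part $G^\sigma$ of the product of $G$ with its automaton is a plan. The infinite paths of $G^\sigma$ lie over suffixes of plays consistent with $\sigma$. Conversely, a plan with a chosen starting node is a finite-memory strategy, whose memory is the current node. By prefix-independence we obtain the following.

\begin{remark}\label{rem:plan}
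Player~1 wins from some vertex of $G$ if and only if $G$ has a plan in which every infinite path has value at most $\nu$.
\end{remark}

\subsection{One-player solutions}

A \emph{closed walk} is a nonempty finite path that ends where it starts. It may repeat vertices and edges. We write $\Avg(c)$ for the average weight of a finite path $c$, and $\CONV(X)$ for the convex hull of $X\subseteq\R^k$. For a finite weighted graph $H$, let $\CONV(H)$ be the convex hull of the averages of its simple cycles.

\begin{remark}\label{rem:cycles}
Removing simple cycles from a finite path, one at a time, leaves fewer edges than $H$ has nodes, and leaves none if the path is closed. Hence $\CONV(H)$ contains the average of every closed walk, and every accumulation point of the prefix averages of an infinite path.
\end{remark}

A \emph{one-player solution} of an objective is a real function $f$ on polytopes with rational corners such that, for every strongly connected $H$ with at least one edge, the supremum of the values of the infinite paths of $H$ is $f(\CONV(H))$. Suppose that $\zeta_n:(\R^k)^n\to\R$ satisfies $\zeta_n(x_1,\dots,x_n)=f(\CONV(x_1,\dots,x_n))$ for all rational arguments. Following~\cite{V14}, we consider three properties.
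\begin{enumerate}
\item \emph{Definability.} From $n$ and the objective one can compute a first-order formula over $\langle\R,<,+,\times\rangle$ that defines $\zeta_n$.
\item \emph{Monotonicity.} If $P\subseteq P'$, then $f(P)\le f(P')$.
\item \emph{Continuity.} Every $\zeta_n$ is continuous.
\end{enumerate}

\subsection{Informal overview}

Suppose that player~1 answers each memoryless strategy of player~2 with one closed walk. She can then interleave these walks against any opponent, so that all cycle averages stay in the convex hull of their averages. Thus, in each trap, her choice amounts to a fixed number of rational vectors, the edge frequencies of the walks. An infimum is unchanged if these vectors are allowed to be real, and so it is computable. To meet a threshold exactly she needs a rational point of a semialgebraic set, which is an instance of $\HQ$.

We use three classical theorems.
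\begin{itemize}
\item \emph{Euler.} A connected directed multigraph with at least one edge, in which each vertex has equal in-degree and out-degree, has a closed walk that uses every edge exactly once.
\item \emph{Lagrange.} Every positive integer is a sum of four integer squares. Hence every positive rational $a/b=ab/b^2$ is a sum of four rational squares.
\item \emph{Tarski}~\cite{Tar}. From a first-order formula over $\langle\R,<,+,\times\rangle$ one can compute an equivalent boolean combination of polynomial equations and inequalities with integer coefficients. In particular, a real number defined by a formula is algebraic, and a defining polynomial and an isolating interval for it are computable.
\end{itemize}

\section{Keeping the Cycles in a Convex Set}\label{sec:convex}

The closed walks in the next lemma may lie anywhere in the graph, and need not meet each other.

\begin{lemma}\label{lem:convex}
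Let $P\subseteq\R^k$ be convex. Suppose that for every memoryless player-2 strategy $\tau$, some closed walk of $G^\tau$ has its average in $P$. Then $G$ has a plan in which every closed walk has its average in $P$.
\end{lemma}
\begin{proof}
We use induction on the number of edges. If every player-2 vertex has a single out-edge, then the given closed walk, unrolled into a simple cycle, is such a plan.

Otherwise, split the out-edges of some player-2 vertex $v$ into two nonempty sets, and let $G_i$ ($i=1,2$) be $G$ with only the $i$-th set kept at $v$. The hypothesis holds for $G_i$, so $G_i$ has a plan $H_i$ as required. If some $H_i$ has no node over $v$, then it is also a plan for $G$ and we are done.

In the remaining case, let the nodes of $H$ be the pairs $(h_1,h_2)$ of nodes of $H_1$ and $H_2$ in which at least one coordinate lies over $v$. Such a pair lies over the same vertex as its other coordinate. An edge of $H$ moves one coordinate along an edge of its own plan, while the other coordinate waits at a node over $v$. Over a vertex different from $v$, exactly one coordinate can move. Over $v$ both can, and together they supply each out-edge of $v$ once. So $H$ is a plan for $G$.

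Along a closed walk of $H$, each coordinate either stays still or traces a closed walk of its own plan. The average of the walk is therefore a convex combination of points of $P$. \qed
\end{proof}

\section{Generic Solution for Two-Player Games}\label{sec:generic}

A \emph{trap} is a nonempty set $U$ of vertices such that every player-1 vertex of $U$ has all its successors in $U$, and every player-2 vertex of $U$ has some successor in $U$. The induced subgraph $G[U]$ is again a game graph. We write $T(U)$ for the finite set of memoryless player-2 strategies in $G[U]$. Fix a real threshold $\nu$.

\begin{lemma}\label{lem:trap}
Player~1 wins from $v_0$ if and only if, for every trap $U\ni v_0$, she wins the game $G[U]$ from some vertex.
\end{lemma}
\begin{proof}
Passing to $G[U]$ restricts only player~2, so a strategy that wins from $v_0$ in $G$ also does so in $G[U]$.

Conversely, let $U$ be the set of vertices from which player~1 does not win, and suppose that $v_0\in U$. Fix a winning strategy from each vertex outside $U$. As soon as a play leaves $U$, player~1 can switch to one of these finitely many strategies, and by prefix-independence the play has value at most $\nu$. Hence $U$ is a trap, since she wins from any vertex at which she can force an exit from $U$ in one step. For the same reason, if she won $G[U]$ from some $u\in U$, then she would win $G$ from $u$. So she wins $G[U]$ from no vertex. \qed
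\end{proof}

\begin{lemma}[Winning criterion]\label{lem:criterion}
Let the objective have a monotone one-player solution $f$. Player~1 wins from $v_0$ if and only if, for every trap $U\ni v_0$, there are closed walks $c_\tau$ in $G[U]^\tau$, one for each $\tau\in T(U)$, such that
\[ f\bigl(\CONV\{\Avg(c_\tau)\mid\tau\in T(U)\}\bigr)\le\nu. \]
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:trap} and Remark~\ref{rem:plan}, it suffices to show that such walks exist exactly when $G[U]$ has a plan whose infinite paths all have value at most $\nu$.

Given the walks, let $P$ be the convex hull of their averages, and take the plan for $G[U]$ from Lemma~\ref{lem:convex}. Each of its infinite paths eventually stays in a strongly connected component $S$, and so has value at most $f(\CONV(S))\le f(P)\le\nu$.

Given the plan, take a strongly connected component $S$ that no edge leaves. Then $f(\CONV(S))\le\nu$. For each $\tau\in T(U)$, walk in $S$, obeying $\tau$ at the player-2 nodes, until a node repeats. The resulting cycle lies over a closed walk $c_\tau$ of $G[U]^\tau$, and $\Avg(c_\tau)\in\CONV(S)$. Monotonicity gives the inequality. \qed
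\end{proof}

\begin{theorem}\label{thm:generic}
If an objective has a one-player solution with Properties~1--3, then its quantitative analysis problem is computable, and its boolean analysis problem is many-one reducible to $\HQ$.
\end{theorem}
\begin{proof}
For a trap $U$ and $\tau\in T(U)$, let $\Phi_\tau$ be the set of real vectors $(x_e)$, indexed by the edges of $G[U]^\tau$, such that
\begin{itemize}
\item the $x_e$ are nonnegative and sum to $1$,
\item at each vertex, the sum over the in-edges equals the sum over the out-edges, and
\item the edges with $x_e>0$ form a connected graph.
\end{itemize}
By Euler's theorem, applied after clearing denominators, the rational points of $\Phi_\tau$ are exactly the vectors of edge frequencies of the closed walks of $G[U]^\tau$. The average of such a walk is $\sum_e x_ew(e)$. The rational points are dense in $\Phi_\tau$, because the points with a given support form a relatively open subset of an affine space defined over $\Q$.

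Let $\Phi_U=\prod_{\tau\in T(U)}\Phi_\tau$. For $x\in\Phi_U$, let $F_U(x)$ be $\zeta_{|T(U)|}$ applied to the vectors $\sum_e x_{\tau,e}w(e)$, $\tau\in T(U)$. We can compute first-order definitions of $\Phi_U$ and $F_U$, since connectedness is a finite disjunction over supports. By Lemma~\ref{lem:criterion}, player~1 wins from $v_0$ with a real threshold $\nu$ if and only if
\begin{equation}\label{eq:win}
\text{for every trap } U\ni v_0 \text{ there is a \emph{rational} } x \text{ with } x\in\Phi_U \text{ and } F_U(x)\le\nu .
\end{equation}

\emph{Quantitative analysis.} By~\eqref{eq:win}, and then by density and continuity,
\[
\inf_\sigma\Val_\sigma
\;=\;\max_{U\ni v_0}\ \inf_{\text{rational }x\in\Phi_U}F_U(x)
\;=\;\max_{U\ni v_0}\ \inf_{x\in\Phi_U}F_U(x).
\]
This number is finite, as each $\Phi_U$ is nonempty and bounded. The last expression is a first-order definition of it, so Tarski's theorem computes it.

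\emph{Boolean analysis.} For rational $\nu$, Tarski's theorem turns ``$x\in\Phi_U$ and $F_U(x)\le\nu$'' into a quantifier-free formula. The two agree at every real $x$, and in particular at every rational $x$. So~\eqref{eq:win}, a finite conjunction, becomes an existential sentence over $\Q$. Write it with $\wedge$ and $\vee$ from atoms $p=0$ and $p>0$. By Lagrange's theorem, replace each $p>0$ with $p\cdot(z_1^2+\dots+z_4^2)-1=0$ in fresh unknowns. Then replace $p=0\wedge q=0$ with $p^2+q^2=0$, and $p=0\vee q=0$ with $pq=0$, until one equation remains. \qed
\end{proof}

\begin{remark}
The generic theorem of~\cite{V14} also gives decidability under a fourth property: for rational matrices $A_i$, one can decide whether $\zeta_n(A_1x_1,\dots,A_nx_n)\le\nu$ has a solution in strictly positive rational probability vectors $x_i$. We do not use this, but it too follows from Lemma~\ref{lem:criterion}. By cycle removal and Euler's theorem, the averages of closed walks are exactly the vectors $Ax$ with $x$ of this kind, where the columns of $A$ are the averages of a set of simple cycles whose union is connected. The criterion is thus a finite boolean combination of such questions.
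\end{remark}

\section{Games with Mean-Payoff Expression Objectives}\label{sec:mp}

\subsection{Mean-payoff expressions and their one-player solution}

For an infinite path $\pi$, let $\LI_i(\pi)$ and $\LS_i(\pi)$ be the lower and upper limits of the $i$-th coordinate of its prefix averages. A \emph{mean-payoff expression} $E$ is built from these $2k$ atoms by $\min$, $\max$, $\SUM$ and numerical complement ($E\mapsto -E$). It is a prefix-independent objective. We call $E$ \emph{$\LI$-only} if neither $\LS$ nor complement occurs in it.

For $y_1,\dots,y_r\in\R^k$, let $E[y_1,\dots,y_r]$ be the number obtained from $E$ by substituting the least $i$-th coordinate of these points for $\LI_i$, and the greatest for $\LS_i$. This is a continuous, first-order definable function of the points.

\begin{lemma}\label{lem:oneplayer}
The function $f(P)=\max\{E[y_1,\dots,y_{2k}]\mid y_1,\dots,y_{2k}\in P\}$ is a one-player solution of $E$ with Properties~1--3.
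\end{lemma}
\begin{proof}
Monotonicity is clear. Let $\zeta_n(x_1,\dots,x_n)$ be the maximum of $E[y_1,\dots,y_{2k}]$, where $y_j=\sum_l\lambda_{jl}x_l$ and $\lambda$ ranges over the stochastic $2k\times n$ matrices. This function is definable. It is continuous because $\lambda$ ranges over a fixed compact set. Now let $H$ be strongly connected with at least one edge, and let $P=\CONV(H)$.

\emph{No path exceeds $f(P)$.} Let $\pi$ be an infinite path. For each $i$, choose two accumulation points of its prefix averages whose $i$-th coordinates are $\LI_i(\pi)$ and $\LS_i(\pi)$. These points $y_1,\dots,y_{2k}$ lie in $P$ by Remark~\ref{rem:cycles}. Every accumulation point has its $i$-th coordinate between the two limits, so $E(\pi)=E[y_1,\dots,y_{2k}]\le f(P)$.

\emph{Paths approach $f(P)$.} Fix a node $h$. The averages of the closed walks at $h$ are dense in $P$. Indeed, to approach a convex combination $\sum_c\mu_c\Avg(c)$ of simple cycles, go from $h$ to each $c$ in turn by a fixed path, run around it $\lfloor N\mu_c/|c|\rfloor$ times, return by a fixed path, and let $N\to\infty$.

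By continuity, it is now enough to find a path of value $E[y_1,\dots,y_{2k}]$ when $y_j=\Avg(c_j)$ for closed walks $c_j$ at $h$. Take these walks in cyclic order, in infinitely many phases. In phase $m$, repeat the current walk $c_j$, at least once, until the average of the whole prefix is within $1/m$ of $y_j$. Every $y_j$ is then an accumulation point of the prefix averages. Each time a walk is completed, the prefix average lies in $\CONV(y_1,\dots,y_{2k})$. This happens at bounded intervals, so all accumulation points lie in that hull. The lower and upper limits in coordinate $i$ are therefore the least and greatest $i$-th coordinates of the $y_j$, as required. \qed
\end{proof}

\begin{lemma}\label{lem:infonly}
If $E$ is $\LI$-only, then $f(P)=\max_{y\in P}E[y]$. Moreover, for $H$ as above, $f(\CONV(H))$ is the supremum of $E$ over the periodic paths of $H$.
\end{lemma}
\begin{proof}
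Since $\min$, $\max$ and $\SUM$ are monotone, $E[y_1,\dots,y_{2k}]\le E[y_1]=E[y_1,\dots,y_1]$. Repeating a closed walk $c$ forever gives the value $E[\Avg(c)]$, and these averages are dense in $\CONV(H)$. \qed
\end{proof}

\begin{example}\label{ex}
Let $E=\min(\LI_1,\LI_2)$, and let player~2 move from $v_0$ to $a$ or to $b$ with weight zero. Suppose that the only other edges are self-loops at $a$ and $b$, of weights $(1,0)$ and $(0,1)$. In each trap a single loop can serve as $c_\tau$ for every $\tau$, since it need not be reachable, and the value is $0$. Now replace the loops by edges back to $v_0$, of weights $(2,0)$ and $(0,2)$. In the trap $\{v_0,a,b\}$ the two walks must have averages $(1,0)$ and $(0,1)$. The value is the maximum of $E[y]$ on the segment between them, which is $1/2$.
\end{example}

\subsection{Synthesis of finite-memory strategies}

Theorem~\ref{thm:generic} and Lemma~\ref{lem:oneplayer} give both upper bounds.

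\begin{theorem}\label{thm:upper}
For mean-payoff expression games, the quantitative analysis problem is computable, and the boolean analysis problem is many-one reducible to $\HQ$.
\end{theorem}

For the converse reduction we use the second game of Example~\ref{ex}, and let player~1 choose the two ends of the segment. We first write a polynomial equation as a bilinear system over a cube.

\begin{lemma}\label{lem:bilinear}
From an integer polynomial $p$ one can compute a cube $K=\{x\in[0,1]^M\mid x_\one=1\}$, where $M$ is a finite set containing an index $\one$, and finitely many equations
\begin{equation}\label{eq:bilinear}
\alpha(x)\,\delta(y)=\beta(x)\,\gamma(y),
\end{equation}
where $\alpha,\beta,\gamma,\delta$ are linear forms with nonnegative integer coefficients, such that $p$ has a rational zero if and only if the equations have a common rational solution $x,y\in K$.
\end{lemma}
\begin{proof}
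Let $p$ have $n$ variables and degree at most $d$, and form the integer polynomial
\[
q(t,u,u')=(2t^2-1)^d\;p\Bigl(\frac{u_1-u'_1}{2t^2-1},\dots,\frac{u_n-u'_n}{2t^2-1}\Bigr).
\]
For rational $t\in[0,1]$, the number $2t^2-1$ is never zero, but it can be arbitrarily close to zero. So, as $(t,u,u')$ ranges over the rational points of $[0,1]^{2n+1}$, the argument of $p$ ranges over all of $\Q^n$. Hence $p$ has a rational zero if and only if $q$ has a rational zero in $[0,1]^{2n+1}$.

Let $M$ be the set of monomials in $t,u,u'$ of degree at most $\max(1,\deg q)$, and let $\one$ be the constant monomial. Replacing each monomial $m$ of $q$ by $x_m$ gives a linear form $L^+(x)-L^-(x)$, where $L^+$ and $L^-$ have nonnegative coefficients. The equations are
\[
L^+(x)\,y_\one=L^-(x)\,y_\one
\qquad\text{and}\qquad
x_m\,y_{m'}=x_{mm'}\,y_\one\quad\text{whenever } mm'\in M .
\]
A rational zero $r\in[0,1]^{2n+1}$ of $q$ gives the solution $x_m=y_m=m(r)$. Conversely, take a rational solution in $K$. The equations with $m=\one$ give $y=x$, and hence $x_{mm'}=x_mx_{m'}$. Thus $x_m=m(r)$ for all $m\in M$, where $r$ consists of the entries of $x$ at the monomials of degree one. The first equation says that $q(r)=0$. \qed
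\end{proof}

Each equation~\eqref{eq:bilinear} can be tested on a segment in the plane.

\begin{lemma}\label{lem:segment}
Let $\alpha,\beta,\gamma,\delta\ge0$ be reals. Then $\alpha\delta=\beta\gamma$ if and only if $rs\ge0$ at every point $(r,s)$ of the segment from $(\alpha,\beta)$ to $(-\gamma,-\delta)$.
\end{lemma}
\begin{proof}
Put $D=\alpha\delta-\beta\gamma$. If $D=0$, then both ends, and so all points of the segment, are real multiples of one nonnegative vector. If $D\neq0$, divide the identity
\[ (\gamma+\delta)\cdot(\alpha,\beta)+(\alpha+\beta)\cdot(-\gamma,-\delta)=(D,-D) \]
by $\alpha+\beta+\gamma+\delta>0$ to get a point of the segment with $rs<0$. \qed
\end{proof}

\begin{theorem}\label{thm:hard}
The boolean analysis problem for mean-payoff expression games and $\HQ$ are many-one reducible to each other. The reduction from $\HQ$ needs only $\SUM$-free $\LI$-only expressions.
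\end{theorem}
\begin{proof}
One reduction is in Theorem~\ref{thm:upper}. For the other, take the system of Lemma~\ref{lem:bilinear}, and allot a block of four dimensions to each equation~\eqref{eq:bilinear}. Define linear maps $A$ and $B$ whose entries in that block are
\[
A(x):\ \bigl(\alpha(x),\,\beta(x),\,-\alpha(x),\,-\beta(x)\bigr),\qquad
B(y):\ \bigl(-\gamma(y),\,-\delta(y),\,\gamma(y),\,\delta(y)\bigr).
\]
Number the dimensions within each block $1,\dots,4$, and let $E$ be the maximum, over all blocks, of
\[ \max\bigl(\min(\LI_1,\LI_4),\ \min(\LI_2,\LI_3)\bigr). \]
At a single point with entries $(r,s,-r,-s)$ in the block, this term is positive exactly when $rs<0$. So Lemmas~\ref{lem:infonly} and~\ref{lem:segment} give, for all $x,y\in K$,
\begin{equation}\label{eq:test}
f\bigl(\CONV(A(x),B(y))\bigr)\le0
\quad\Longleftrightarrow\quad (x,y)\text{ solves the system.}
\end{equation}

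The game has a player-2 vertex $v_0$, with edges of weight zero to two player-1 vertices $a$ and $b$. For each corner $z$ of $K$, there is an edge $a\to v_0$ of weight $2A(z)$ and an edge $b\to v_0$ of weight $2B(z)$. The threshold is $0$.

Player~2 has two memoryless strategies. If he picks $a$, then the averages of the closed walks are the vectors $A(x)$, where $x$ is any rational convex combination of corners, that is, any rational point of $K$. If he picks $b$, they are the vectors $B(y)$ for rational $y\in K$. By~\eqref{eq:test}, the condition of Lemma~\ref{lem:criterion} holds for the trap $\{v_0,a,b\}$ exactly when the system has a rational solution in $K$. By monotonicity it then also holds for the remaining traps, $\{v_0,a\}$ and $\{v_0,b\}$. Hence player~1 wins if and only if $p$ has a rational zero. \qed
\end{proof}

Finally, we restrict player~2 to finite memory as well. That is, we replace $\Val_\sigma$ by the supremum over the plays of $\sigma$ against finite-memory strategies.

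\begin{theorem}\label{thm:both}
Theorems~\ref{thm:upper} and~\ref{thm:hard} also hold when both players are restricted to finite-memory strategies.
\end{theorem}
\begin{proof}
For a $\LI$-only expression, the restriction does not change $\Val_\sigma$ for any finite-memory $\sigma$. Indeed, every play consistent with $\sigma$ eventually stays in a strongly connected component of $G^\sigma$. By Lemma~\ref{lem:infonly}, periodic paths approach the supremum in that component, and player~2 can reach and follow any one of them with finite memory. So the hardness result carries over, and so do the upper bounds for these expressions.

For a general expression, push the complements down to the atoms, exchanging $\min$ and $\max$ on the way. Replace each weight $w(e)$ by $(w(e),-w(e))\in\Q^{2k}$. Then replace both $-\LI_i$ and $-\LS_i$ by $\LI_{k+i}$, and each remaining $\LS_i$ by $\LI_i$. The new expression is $\LI$-only. It agrees with the old one on every play of two finite-memory strategies, because such a play is ultimately periodic and its averages converge. \qed
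\end{proof}

\section{Discussion}

The proof shows that the two analysis problems differ as real and rational solvability do. The second half of the proof of Lemma~\ref{lem:bilinear} applies to any integer polynomial $q$, and to real points as well as rational ones. By~\eqref{eq:test} and the compactness of $K$, the resulting game has $\inf_\sigma\Val_\sigma\le0$ exactly when $q$ has a real zero in the unit cube. Some finite-memory $\sigma$ has $\Val_\sigma\le0$ exactly when $q$ has a rational zero there. In particular, any algorithm for the exact value decides the solvability of polynomial equations in the real unit cube, so a tool like Tarski's theorem cannot be avoided.

When~\cite{V14} appeared, $\HQ$ was open. A recent preprint of OpenAI~\cite{OAI} announces that it is undecidable. Nothing above depends on that result. Together with Theorems~\ref{thm:hard} and~\ref{thm:both}, it makes the boolean analysis problem undecidable in both settings, already for three vertices with parallel edges. For arbitrary strategies, undecidability was proved in~\cite{V15} by a different method. Like the original theorem, ours concerns computability only. We have not tried to bound the size of the reductions or the memory of nearly optimal strategies.

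\end{document}
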